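\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Rc}{\check{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\secref}[1]{\S\,\ref{#1}}

\title{Discrete holomorphicity and the missing Cauchy--Riemann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all bulk linear relations satisfied by a non-local current of a quantized affine algebra, or by a parafermionic loop observable. On a region of any size, every such relation is a sum of relations around single plaquettes. For an affine algebra of any type, with $q$ not a root of unity, these are exactly the conservation laws. For the dense and dilute Temperley--Lieb models, including the random-cluster model and the honeycomb self-avoiding walk, it follows that the missing half of the discrete Cauchy--Riemann equations does not exist, outside a few special cases such as the Ising model. It cannot be restored by modifying the observable locally either: no non-zero local modification is discretely harmonic.
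\end{abstract}

\maketitle

\section{Introduction}
A discretely holomorphic observable is a correlation function, defined on the edges of a planar lattice, whose contour sum around every plaquette is zero. This gives one equation for every two edges, which is only half of a discrete system of Cauchy--Riemann (CR) equations. In the Ising model the other half is available, and it underlies Smirnov's proof of conformal invariance~\cite{Smi10a}. For the self-avoiding walk on the honeycomb lattice only the first half is known, although it was enough to determine the connective constant~\cite{DCS12}.

Such observables were found for the dense and dilute Temperley--Lieb (TL) loop models in~\cite{RC06,IC09}. Ikhlef, Weston, Wheeler and Zinn-Justin~\cite{IWWZ} identified them with the non-local currents of Bernard and Felder~\cite{BF91} for $U_q(A_1^{(1)})$ and $U_q(A_2^{(2)})$, and proved that the plaquette equation is the conservation law of the current. The construction has since been extended to chiral Potts and solid-on-solid models~\cite{IW15,IW17}, and to braided tensor categories~\cite{Fen21}. In each case it yields one equation per plaquette. The lack of a dual equation is the main difficulty raised in the conclusions of~\cite{IWWZ}, and Smirnov had asked whether it can be found, possibly after changing the definition of the observable~\cite{Smi10b}.

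The closest earlier result is due to Riva and Cardy~\cite{RC06}: outside the Ising case, the four values of the dense observable around one plaquette obey no second relation. We know of no result on relations around a vertex, which is where the dual equation would live, nor on larger stencils or modified observables. Scaling limits have recently been obtained for six-vertex and random-cluster models~\cite{DKLM26,ADHLM26,OAI26}, but by analytic arguments rather than from a second exact equation.

Here we strengthen the bulk correspondence of~\cite{IWWZ} to a classification of all linear relations, and answer Smirnov's question in the negative for exact local identities. Our results are the following.
\begin{enumerate}
\item Under a non-degeneracy condition on the weights, which need not be integrable, every relation between edge observables is a sum of plaquette relations (Theorem~\ref{thm:local}).
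\item For any quantized affine algebra with $q$ not a root of unity, the discrete holomorphicity equations generate all relations of a current (Theorem~\ref{thm:qaa}).
\item The same holds for the dense model with loop weight $\tau>0$, $\tau\neq\sqrt2$, and for the dilute model with loop weight $n\neq\pm1,-2$ (Theorems~\ref{thm:dense} and~\ref{thm:dilute}). In these models no non-zero local observable, of any range or spin, is discretely harmonic (Theorem~\ref{thm:harmonic}).
\item For the random-cluster model with cluster weight at least $1$, and for the honeycomb model, it suffices to assume the relation in actual simply connected domains (Theorem~\ref{thm:domains}).
\end{enumerate}

The idea is that the plaquettes surrounding an insertion can be undone, which allows us to isolate the outermost term of a relation. This resembles layer stripping for planar electrical networks~\cite{CIM98}, and the light-cone arguments used for dual-unitary circuits~\cite{BKP20,HMP23}. Item (4) uses the idea, familiar in quantum control~\cite{BBBG09}, of generating all operators on a chain from one of its ends.

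In \secref{sec:setup} we describe insertions in vertex and loop models, and prove a lemma on their support. The two general theorems are derived in \secref{sec:bulk}. They are applied to quantized affine algebras in \secref{sec:qaa}, and to the dense and dilute models in \secref{sec:dense} and \secref{sec:dilute}. Domains with a boundary are treated in \secref{sec:domains}, and \secref{sec:conclusion} lists what remains open.

\section{Vertex models, loop models and insertions}
\label{sec:setup}

\subsection{The light-cone lattice}
The lattice consists of lines $\ell_i$ running up and to the right, and lines $m_j$ running up and to the left, with $i,j\in\Z$. They cross at the centre of the rhombic plaquette $(i,j)$. An \emph{edge} is a segment of a line between successive crossings, and we identify it with the plaquette side that it cuts. Angles and weights may vary from one plaquette to another. A \emph{block} is a set of plaquettes $B=[i_0,i_1]\times[j_0,j_1]$. For example, $[1,3]\times[1,3]$ is
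\begin{center}
\begin{tikzpicture}[scale=0.5]
\foreach \k in {1,2,3}{
\draw[thick] (0.2-\k,0.2+\k) node[below left]{$\ell_{\k}$} -- (3.8-\k,3.8+\k);
\draw[thick] (\k-0.2,\k+0.2) node[below right]{$m_{\k}$} -- (\k-3.8,\k+3.8);}
\foreach \k in {0.5,1.5,2.5,3.5}{
\draw[dotted] (0.5-\k,0.5+\k) -- (3.5-\k,3.5+\k);
\draw[dotted] (\k-0.5,\k+0.5) -- (\k-3.5,\k+3.5);}
\end{tikzpicture}
\end{center}
From left to right, the lower legs of $B$ are $\ell_{i_1},\dots,\ell_{i_0},m_{j_0},\dots,m_{j_1}$. Time runs upwards. Each plaquette is an operator $\Rc$ on two neighbouring strands, and $Z_B$ denotes the product of the plaquettes of $B$.

\subsection{Insertions}
To a box with equally many lower and upper legs we attach a finite-dimensional space of \emph{insertions}. We write $\I\ot X$ and $X\ot\I$ for the result of adding a plain strand to the left or right of an insertion $X$.

In a \emph{vertex model}, each line carries a finite-dimensional space with an invertible operator $T$, and every $\Rc$ commutes with $T\ot T$. Fix $t\neq0,1$. An insertion is a linear map $X$ from the lower to the upper legs such that $(T\ot\cdots\ot T)X=tX(T\ot\cdots\ot T)$. It carries a tail to the left, so that $\I\ot X=T\ot X$ and $X\ot\I=X\ot1$.

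In a \emph{loop model}, a configuration consists of closed loops and one open path $\gamma$ coming from infinity in a fixed direction. In the dense model all edges are occupied, loops have weight $\tau\neq0$, and $\gamma$ returns to infinity. In the dilute model edges may be empty, loops have weight $n$, and $\gamma$ stops at a marked point. An \emph{interior configuration} of a box is a system of non-crossing arcs inside it with one marked point, which lies on an arc (dense case) or is a free end (dilute case). An \emph{exterior configuration} is a system of non-crossing arcs outside the box, including the infinite parts of $\gamma$.

Fix a spin $\sigma\in\mathbb C$. Gluing an interior to an exterior configuration gives the product of the loop weights and of $e^{\ii\sigma\theta}$, where $\theta$ is the total turning of $\gamma$ up to the marked point. The result is zero if the occupied legs do not match or if $\gamma$ misses the marked point. Each interior configuration is thus a function of the exterior one, and the insertions are the linear combinations of these functions. An insertion is therefore zero when it vanishes for every exterior connectivity, which is the usual meaning of a local identity~\cite{IC09,AB14}.

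In all cases the following properties hold.
\begin{itemize}
\item[(I1)] Plaquettes and plain strands can be attached to an insertion, and operations on disjoint sets of legs commute. (In a loop model, each operation merely enlarges the exterior configuration.)
\item[(I2)] Adding a plain strand on either side has a left inverse $\varepsilon$. In a vertex model this is the normalized partial trace, taken after removing the factor $T$ on the left. In the dense model we close the strand and divide by $\tau$. In the dilute model we require both of its legs to be empty.
\item[(I3)] A box without legs has no non-zero insertion.
\end{itemize}
We call $X$ \emph{plain} on its first $r$ strands if $X=\I^{\ot r}\ot X_0$, and similarly for the last strands.

Let $M(B)$ be the space of insertions on the box occupied by a block $B$. A one-strand insertion $y_e$ on an edge $e$ gives an element of $M(B)$, in which all plaquettes keep their weights. In the dense model the one-strand space is spanned by the parafermionic observable $F(e)$. In the dilute model it is spanned by the two halves of $F(e)$, according to the side from which $\gamma$ reaches $e$. A \emph{relation} on $B$ is a family $(y_e)$, indexed by the edges of $B$, whose sum vanishes in $M(B)$. If $B$ is a single plaquette we call it a \emph{plaquette relation}.

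\emph{Remark:} One more full turn of $\gamma$ around the box multiplies every insertion by $e^{\pm2\pi\ii\sigma}$. A relation mixing different values of $e^{2\pi\ii\sigma}$ therefore splits into one relation for each value.

\subsection{Regular plaquettes}
We call a plaquette \emph{regular} if $\Rc$ is invertible and the following implication holds, together with its left--right mirror image:
\begin{equation}\label{eq:regular}
(X\ot\I)\,\Rc=\Rc\,(Y\ot\I)\quad\Longrightarrow\quad X\text{ is plain on its last strand.}
\end{equation}
Here $X$ and $Y$ are insertions on any number of strands, and $\Rc$ acts on the last two. We call $\Rc$ \emph{sideways invertible} if it is invertible as a map from its two left legs to its two right legs.

\begin{lemma}\label{lem:sideways}
A plaquette which is invertible and sideways invertible is regular.
\end{lemma}

\begin{proof}
Attach the sideways inverse to the two right legs in~\eqref{eq:regular}. This replaces $\Rc$ by two horizontal strands. The left-hand side becomes $X$ on the upper pair of legs, with a plain strand on the lower pair. The right-hand side becomes a plain strand on the upper pair, with $Y$ on the lower pair. Applying $\varepsilon$ to the lower pair gives $X=(\varepsilon Y)\ot\I$. The mirror statement is proved in the same way, after moving the tail across $\Rc$ in the vertex case.
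\end{proof}

\subsection{The support of an insertion}
Assume that all plaquettes are regular. To $O\in M(B)$ we associate the insertion $X=Z_B^{-1}O$ on the lower legs of $B$. If we enlarge $B$ by the line $\ell_{i_1+1}$ or $m_{j_1+1}$, then $X$ becomes $\I\ot X$ or $X\ot\I$. If we enlarge it by $m_{j_0-1}$, then $X$ becomes
\begin{equation}\label{eq:enlarge}
X'=S^{-1}(\I\ot X)\,S\,,
\end{equation}
where $S$ is the row of new plaquettes, which carries the new strand leftwards across all the $\ell$-strands. Enlarging by $\ell_{i_0-1}$ is the mirror image of this.

All these maps are injective, so we may form the union $\mathcal F$ of the spaces $M(B)$. Its elements are the \emph{local observables}. Let $\cL_i\subset\mathcal F$ be the subspace of those which belong to some block with $i_1<i$. Likewise let $\cR_j$ consist of those which belong to some block with $j_1<j$. Note that an insertion on the lower $\ell$-legs of $B$ lies in $\cR_{j_0}$, and one on the lower $m$-legs lies in $\cL_{i_0}$.

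\begin{lemma}\label{lem:support}
Let $O\in M(B)$, with $B=[i_0,i_1]\times[j_0,j_1]$.
\begin{itemize}
\item[(a)] If $O\in\cL_{i_0}+\cR_{j_0}$, then $O=O_\ell+O_m$, where $O_\ell$ is an insertion on the lower $\ell$-legs of $B$ and $O_m$ is an insertion on its lower $m$-legs.
\item[(b)] If $O\in\cL_{i_0}\cap\cR_{j_0}$, then $O=0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $i_0\le i\le i_1$ put $\Pi_iX=X-\I^{\ot r}\ot\varepsilon^rX$, with $r=i_1-i+1$. This projection kills exactly the insertions which are plain on $\ell_{i_1},\dots,\ell_i$. Let $\Pi'_j$ be its mirror image, for the strands $m_j,\dots,m_{j_1}$. The two projections commute.

We claim that enlarging the block does not affect whether $\Pi_iX$, $\Pi'_jX$ or $\Pi_i\Pi'_jX$ vanishes. This is clear for a new line at the top, so by symmetry we need only consider~\eqref{eq:enlarge}. That map is injective and commutes with $\Pi_j'$. It is therefore enough to show that $X$ and $X'$ are plain on the same number of initial $\ell$-strands.

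Suppose that $X$ is plain on its first $r$ strands, all of them $\ell$-strands. The $r$ leftmost plaquettes of $S$ then cancel against their inverses, so $X'$ is plain on its first $r$ strands. Suppose also that the next strand is an $\ell$-strand, and that $X$ is not plain on its first $r+1$ strands. By regularity, conjugation by the next plaquette gives an insertion which is not plain on its first $r+1$ strands. The remaining plaquettes are invertible and do not touch these strands, so the same is true of $X'$. This proves the claim.

In a sufficiently large block, $\Pi_{i_0}$ kills any given element of $\cL_{i_0}$, because the lines $\ell_i$ with $i\ge i_0$ can be added last. Similarly $\Pi'_{j_0}$ kills any given element of $\cR_{j_0}$. In case (a) the claim now gives $\Pi_{i_0}\Pi'_{j_0}X=0$ in $B$ itself. Thus $\Pi_{i_0}X$ is plain on all the $m$-strands, while $X-\Pi_{i_0}X$ is plain on all the $\ell$-strands. In case (b), $X$ is plain on every strand, and it vanishes by (I3).
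\end{proof}

\section{Linear relations in the bulk}
\label{sec:bulk}

\subsection{Relations between edge observables}

\begin{theorem}\label{thm:local}
If all plaquettes are regular, every relation on a block $B$ is a sum of plaquette relations of $B$.
\end{theorem}

\begin{proof}
Every edge of $B$ is either a lower leg of $B$, or an upper edge of exactly one plaquette of $B$. Given a relation, let $(i,j)$ be the lexicographically largest plaquette with a non-zero insertion on an upper edge. All terms other than the two upper edges of this plaquette lie in $\cL_i$ or in $\cR_j$. The sum of these two terms therefore lies in $\cL_i+\cR_j$.

By Lemma~\ref{lem:support}(a), applied to the single plaquette $(i,j)$, this sum equals a sum of insertions on its two lower edges. That is a plaquette relation. Subtracting it clears the upper edges of $(i,j)$, and changes only lower legs of $B$ or upper edges of smaller plaquettes.

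After finitely many steps we reach a relation supported on the lower legs. Multiply it by $Z_B^{-1}$, and apply $\varepsilon$ to all strands but one. By (I3) only the insertion on the remaining strand survives, so it is zero.
\end{proof}

\subsection{Modified observables}
Consider now a loop model with the same plaquette everywhere. Let $D_1$ and $D_2$ be the translations $i\mapsto i+1$ and $j\mapsto j+1$. They make $\mathcal F$ a module over $\Lambda=\mathbb C[D_1^{\pm1},D_2^{\pm1}]$. The space $\mathcal F$ contains every observable obtained from $F$ by changing the weights within a bounded distance of the marked point, in any way, and by taking linear combinations.

We call $f\in\Lambda$ \emph{two-dimensional} if it is non-zero and has no non-unit factor depending on $D_1$ alone or on $D_2$ alone. Examples are the Laplacians
\[
D_1+D_1^{-1}+D_2+D_2^{-1}-4\,,\qquad (D_1+D_1^{-1})(D_2+D_2^{-1})-4\,,
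\]
and the Laplacian of the triangular lattice. The two halves of the discrete CR equations together imply a Laplace equation of this kind on each sublattice. The next theorem therefore excludes a complete CR system for any local observable.

\begin{theorem}\label{thm:harmonic}
Suppose that the plaquette is regular and has at most one relation up to scale. If $O\in\mathcal F$ and $fO=0$ for a two-dimensional $f$, then $O=0$.
\end{theorem}

\begin{proof}
\emph{Step 1: $O\in\cL_i+\cR_j$ for all $(i,j)$.} The set of pairs for which this fails is bounded above in both coordinates. If it is not empty, it has a lexicographically largest element $s$. Let $z$ be the lexicographically largest exponent in $f$, and put $(i,j)=s+z$. Then every term of $fO$ lies in $\cL_i+\cR_j$ except the one with exponent $z$. This contradicts $fO=0$.

\emph{Step 2: reduction to edge insertions.} Let $\mathcal E\subset\mathcal F$ be the submodule spanned by all edge insertions. After a translation, $O\in M([1,N]^2)$ for some $N$, and Lemma~\ref{lem:support}(a) gives $O=O_\ell+O_m$. Let $\mathcal V$ be the finite-dimensional space of insertions on the lower $\ell$-legs of this block, and put
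\[
\mathcal K=\bigcap_{j\in\Z}(\cL_1+\cR_j)\,.
\]
The space $\mathcal K$ is invariant under $D_2^{\pm1}$. It contains $O$ and $O_m$, so $O_\ell\in\mathcal V\cap\mathcal K$.

Any $X\in\mathcal V\cap\mathcal K$ is an element of $M([1,N]\times\{0\})$ which lies in $\cL_1+\cR_0$. This block has a single lower $m$-leg. Lemma~\ref{lem:support}(a) therefore gives $X=X'+y$, with $X'\in D_2^{-1}\mathcal V$ and $y\in\mathcal E\cap\cL_1$. Then $X'\in\mathcal K$, and hence
\[
D_2(\mathcal V\cap\mathcal K)\subset(\mathcal V\cap\mathcal K)+\mathcal E\,.
\]
Since $\mathcal V$ is finite-dimensional, $g_2(D_2)O_\ell\in\mathcal E$ for some polynomial $g_2\neq0$. By symmetry, $g_1(D_1)O_m\in\mathcal E$ for some $g_1\neq0$. With $g=g_1(D_1)g_2(D_2)$ we obtain $gO\in\mathcal E$.

\emph{Step 3: $gO=0$.} By Theorem~\ref{thm:local}, $\mathcal E$ is either a free $\Lambda$-module, in which case $f\,gO=0$ gives the result, or the quotient of a free module by the multiples of the plaquette relation $r$. Opposite sides of a plaquette differ by $D_1$ or by $D_2$. Each component of $r$ thus depends on one variable only, and each non-zero component is coprime to $f$. Let $Y$ be a lift of $gO$ to the free module. Then $fY=hr$ for some $h\in\Lambda$. It follows that $f$ divides $h$, so $Y$ is a multiple of $r$ and $gO=0$.

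\emph{Step 4: $O=0$.} The Laurent polynomials $f$ and $g$ are coprime, so they generate an ideal of finite codimension, and $\Lambda O$ is finite-dimensional. If it is non-zero, it contains a joint eigenvector of $D_1$ and $D_2$. Such a vector is proportional to each of its translates, so it lies in every $\cL_i$ and every $\cR_j$. This contradicts Lemma~\ref{lem:support}(b).
\end{proof}

\section{Application to quantized affine algebras}
\label{sec:qaa}

\subsection{Currents and discrete holomorphicity}
Let $\mathfrak g$ be any affine Kac--Moody algebra. We use the conventions of~\cite{IWWZ} for $U_q(\mathfrak g)$. Fix a node $\kappa$ of the Dynkin diagram, and write $E,F,T,q$ for $E_\kappa,F_\kappa,T_\kappa,q^{d_\kappa}$. Then
\begin{gather*}
TET^{-1}=q^2E\,,\qquad TFT^{-1}=q^{-2}F\,,\qquad [E,F]=\frac{T-T^{-1}}{q-q^{-1}}\,,\\
\Delta(E)=E\ot1+T\ot E\,,\qquad\Delta(F)=F\ot T^{-1}+1\ot F\,,\qquad\Delta(T)=T\ot T\,.
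\end{gather*}
Each line carries a finite-dimensional module, and each $\Rc:V\ot W\to W\ot V$ is an intertwiner. The current $J(e)$ is the insertion of $E$ on the edge $e$, with $t=q^2$. It obeys the conservation law~\cite{BF91}
\begin{equation}\label{eq:conserv}
(E\ot1+T\ot E)\,\Rc=\Rc\,(E\ot1+T\ot E)\,.
\end{equation}

The passage to discrete holomorphicity made in~\cite{IWWZ,IW17} works in any rank. The plaquette sides cut by a given line are parallel. Let $e^{\ii\vartheta}$ be their unit vector, oriented from left to right. Choose spins $s_\kappa$, and twist the module on that line by
\[
E_\kappa\mapsto e^{\ii(1-s_\kappa)\vartheta}E_\kappa\,,\qquad F_\kappa\mapsto e^{-\ii(1-s_\kappa)\vartheta}F_\kappa\,.
\]
This ties the spectral parameter of each plaquette to its opening angle. The observable $\phi(e)=e^{-\ii\vartheta}J(e)$ is $e^{-\ii s_\kappa\vartheta}$ times the insertion of the untwisted generator, and~\eqref{eq:conserv} becomes
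\begin{equation}\label{eq:dh}
\sum_{e\in\partial p}\phi(e)\,\delta z_e=0\qquad\text{for every plaquette }p\,,
\end{equation}
where $\delta z_e$ is the side $e$ oriented anticlockwise. The generator $\bar E=qTF$ gives an observable $\bar\phi$ satisfying the same equation with $\delta\bar z_e$.

\subsection{Completeness of the conservation laws}

\begin{theorem}\label{thm:qaa}
Suppose that $q$ is not a root of unity, that $E$ and $F$ act non-trivially on every line, and that every $\Rc$ is invertible and sideways invertible. Then $\sum_ec_e\phi(e)=0$ holds on a block if and only if it is a linear combination of the equations~\eqref{eq:dh}. The same is true for $\bar\phi$.
\end{theorem}

The two invertibility conditions hold for the $R$-matrices of irreducible modules at generic spectral parameter, by the inversion and crossing relations~\cite{FR92}.

\begin{proof}
The plaquettes are regular by Lemma~\ref{lem:sideways}. Each step in the proof of Theorem~\ref{thm:local} produces an identity
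\[
(c_1E\ot1+c_2T\ot E)\,\Rc=\Rc\,(y\ot1+T\ot y')\,,
\]
where $TyT^{-1}=q^2y$ and $Ty'T^{-1}=q^2y'$. If $c_1=c_2$, we can clear the plaquette by subtracting a multiple of~\eqref{eq:conserv}, and all insertions remain multiples of $E$. It is therefore enough to rule out $c_1\ne c_2$. By~\eqref{eq:conserv} we may then assume $c_1=1$ and $c_2=0$.

Take the commutator of both sides with $\Delta(F)$. Since $T\ot y'$ commutes with $F\ot T^{-1}$, we get
\[
([E,F]\ot T^{-1})\,\Rc=\Rc\,\bigl([y,F]\ot T^{-1}+T\ot[y',F]\bigr)\,.
\]
Multiplying by $T\ot T$ and putting $S=T^2$, we obtain
\begin{equation}\label{eq:S}
(S\ot1)\,\Rc=\Rc\,(A\ot1+S\ot A')\,,
\end{equation}
where $A=1+(q-q^{-1})[y,F]T$ commutes with $S$, and $A'=(q-q^{-1})[y',F]T$.

Let $\Sigma$ and $\Sigma'$ be the spectra of $S$ and $A'$ on $W$. Let $(\alpha,s)$ be a joint eigenvalue of $(A,S)$ on $V$. Since $\Rc$ is invertible, \eqref{eq:S} gives $\alpha+s\Sigma'\subset\Sigma$. We can also write~\eqref{eq:S} as
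\[
(S\ot1)\,\Rc\,(S^{-1}\ot1)-\Rc\,(AS^{-1}\ot1)=\Rc\,(1\ot A')\,.
\]
The operators on the left-hand side act on the left legs of $\Rc$, and $A'$ acts on a right leg. Sideways invertibility then gives $(\Sigma-\alpha)/s\subset\Sigma'$. Hence $z\mapsto\alpha+sz$ is a bijection from $\Sigma'$ to $\Sigma$.

Since $E\neq0$ on $V$, there are two joint eigenvalues whose values of $s$ have ratio $q^4$. Comparing their bijections, we find an affine map of slope $q^4$ which permutes $\Sigma$. Since $E\ne0$ on $W$, the finite set $\Sigma$ has at least two points. Some power of the map fixes both, and is therefore the identity. Thus $q$ is a root of unity, a contradiction.

Finally, the triple $(\bar E,\,q^{-1}ET^{-1},\,T)$ has the same relations and coproduct as $(E,F,T)$, with $q$ replaced by $q^{-1}$. This gives the result for $\bar\phi$.
\end{proof}

\emph{Remark:} The support of a non-zero combination of the sums~\eqref{eq:dh} contains a closed contour. In particular no relation is supported on the four plaquette sides which meet at a vertex.

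\section{Application to the dense loop model}
\label{sec:dense}
The dense plaquette is $\Rc=a+bg$, where $g$ is the TL generator. We take $\tau,a,b>0$ and write $\tau=-(q+q^{-1})$. The plaquette is invertible because $a(a+\tau b)\neq0$, and sideways invertible because $b(b+\tau a)\neq0$. It is therefore regular, and it remains to count its relations. Apart from the case of integer spin, this count is due to Riva and Cardy~\cite{RC06}; we include a proof.

\begin{theorem}\label{thm:dense}
Put $t=e^{2\pi\ii\sigma}$. A dense plaquette has two independent relations if $\tau=\sqrt2$ and $t=-1$. Otherwise it has one if $t\in\{q^4,q^{-4},1\}$, and none for any other $t$. These generate all relations on every block. Except when $(\tau,t)=(\sqrt2,-1)$, Theorem~\ref{thm:harmonic} applies to the homogeneous model.
\end{theorem}

The three values of $t$ are those of the observables attached in~\cite{IWWZ} to $E_0$, $\bar E_0$ and $E_1$. So the spins predicted by $U_q(A_1^{(1)})$ are, modulo integers, the only ones for which any relation exists.

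\begin{proof}
Deform the rhombus into a square, which only rescales the observable on each side. Number the sides $0,1,2,3$ anticlockwise, and let $\omega=e^{\ii\pi\sigma/2}$ be the phase of a left quarter-turn. Let $s_j$ be the interior configuration whose marked point is the midpoint of an arc joining sides $j$ and $j+1$.

Up to a factor, there are four exterior configurations which $\gamma$ visits. In the $k$th, $\gamma$ enters at side $k$ and leaves at side $k+1$, and the other two sides are joined. Following the turns of $\gamma$, we find that on this configuration
\[
(s_{k-1},s_k,s_{k+1},s_{k+2})\propto(\omega,\tau,\omega^{-1},0)\,.
\]
These values form a circulant matrix, with eigenvalues $\tau+\eta+\eta^{-1}$ where $\eta^4=t$. The observable on side $j$ is proportional to $\omega w_js_j+w_{j-1}s_{j-1}$, where $w_j$ is alternately $a$ and $b$. This change of variables has determinant $a^2b^2(t-1)$.

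If $t\neq1$, the number of relations is therefore the number of $\eta\in\{q,q^{-1}\}$ with $\eta^4=t$. For $\tau>0$ it equals two only when $\tau=\sqrt2$ and $t=-1$.

If $t=1$, we may take $\omega=1$ after replacing $s_j$ by $\omega^js_j$. The four observables then have vanishing alternating sum, and they span the formal combinations $\sum c_js_j$ with $\sum(-1)^jc_j/w_j=0$. The circulant is singular only for $\tau=2$. Its kernel is then spanned by $c_j=(-1)^j$, which does not satisfy this constraint. So there is exactly one relation.

The last two assertions follow from Theorems~\ref{thm:local} and~\ref{thm:harmonic}.
\end{proof}

\section{Application to the dilute loop model}
\label{sec:dilute}
Number the sides of a plaquette $0,1,2,3$ anticlockwise, with $0$ and $1$ on the left. The empty plaquette has weight $\rho$. A single arc has weight $u_j$ if it joins sides $j$ and $j+1$, and weight $v$ if it joins opposite sides. The pair of arcs $(j,j+1)$, $(j+2,j+3)$ has weight $w_j$. Indices of weights are read modulo $2$. Block elimination shows that $\Rc$ is invertible when
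\begin{equation}\label{eq:nondeg}
\rho\,u_0u_1v\,w_0\,(u_0^2-v^2)\,(\rho w_0+n\rho w_1-nu_1^2)\neq0\,.
\end{equation}
The honeycomb ${\rm O}(n)$ model, with weight $x$ per visited vertex, is obtained by cutting each rhombus along its vertical diagonal into two equilateral triangles. Its weights are
\begin{equation}\label{eq:honeycomb}
\rho=1\,,\qquad u_0=x\,,\qquad u_1=v=w_0=x^2\,,\qquad w_1=0\,,
\end{equation}
and~\eqref{eq:nondeg} reads $x(1-x^2)(1-nx^2)\neq0$.

\begin{theorem}\label{thm:dilute}
Let $n\neq\pm1,-2$. Assume~\eqref{eq:nondeg}, and assume either that $w_1\neq0$ or that the weights are~\eqref{eq:honeycomb}. Then the plaquette is regular and has at most one relation up to scale. It has none unless $2\cos4\pi\sigma=3n-n^3$. In particular, Theorems~\ref{thm:local} and~\ref{thm:harmonic} apply.
\end{theorem}

The condition on $\sigma$ is the one found in~\cite{IC09,AB14} for the plaquette contour sum. The integrable weights given there are non-zero trigonometric polynomials in the opening angle, and at angle zero $\Rc$ is a non-zero multiple of the identity. They therefore satisfy our hypotheses for all but finitely many angles. At these angles the discrete holomorphicity equations of~\cite{IC09,IWWZ} generate all relations.

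\subsection{Regularity}
The honeycomb plaquette is not sideways invertible, so we check~\eqref{eq:regular} directly. The mirror statement follows from the symmetry of the weights. Write $X_{00},X_{01},X_{10},X_{11}$ for the components of $X$, where the two indices record whether the upper and lower legs of its last strand are occupied. Do the same for $Y$.

First take both right legs of $\Rc$ empty in~\eqref{eq:regular}. This gives
\[
Y_{00}=X_{00}\,,\qquad \rho Y_{01}=u_0X_{01}\,,\qquad u_0Y_{10}=\rho X_{10}\,.
\]
Now take the lower right leg occupied and the upper right leg empty. There are three useful choices for the other two legs.
\begin{itemize}
\item If only the upper left leg is occupied, we find that $X_{11}$ is $Y_{00}=X_{00}$ together with a vertical arc.
\item If both are empty, we find $vX_{01}=u_1Y_{10}$. Call this element $\xi$. Then $u_1X_{10}=vY_{01}=(u_0/\rho)\,\xi$.
\item If both are occupied, we find that $u_1X_{10}$, with an arc joining the two lower legs, equals $vY_{01}$, with an arc from the lower right to the upper left leg.
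\end{itemize}
In the last identity, join the two lower legs by an exterior arc. This gives $n\xi=\xi$, so $\xi=0$. Hence $X_{01}=X_{10}=0$ and $X=X_{00}\ot\I$.

\subsection{Plaquette relations}
As before, deform the rhombus into a square and put $\omega=e^{\ii\pi\sigma/2}$. Let $F_j^+$ and $F_j^-$ be the halves of the observable in which $\gamma$ reaches side $j$ from outside and from inside the plaquette. Suppose that $\sum_j(\alpha_jF_j^++\beta_jF_j^-)=0$.

Fix $j$, and leave side $j$ empty in the exterior. For $k=1,2,3$, consider the exterior configuration in which $\gamma$ arrives at side $j+k$ and the other two sides are joined. Let $s_k$ be the interior configuration in which a path arriving at side $j+k$ stops there, and the other two sides are joined inside. With rows indexed by the exterior configurations, the values of $s_1,s_2,s_3$ form the matrix
\[
G=\begin{pmatrix}n&\omega^{-3}&\omega^2\\ \omega^3&n&\omega^{-3}\\ \omega^{-2}&\omega^3&n\end{pmatrix},\qquad \det G=n^3-3n+\omega^8+\omega^{-8}\,.
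\]
On these three exterior configurations,
\[
F^+_{j+1}=u_js_1\,,\quad F^+_{j+2}=vs_2\,,\quad F^+_{j+3}=u_{j+1}s_3\,,\quad F_j^-=\omega w_js_1+\omega^{-1}w_{j+1}s_3\,,
\]
and the other four halves vanish. So for every $j$,
\[
\bigl(u_j\alpha_{j+1}+\omega w_j\beta_j,\ \ v\alpha_{j+2},\ \ u_{j+1}\alpha_{j+3}+\omega^{-1}w_{j+1}\beta_j\bigr)\in\ker G\,.
\]
If $\det G\neq0$, all the $\alpha_j$ vanish, and then so do all the $\beta_j$.

If $\det G=0$, we can write $n=-\zeta-\zeta^{-1}$ with $\zeta^3=\omega^8$. Here $\omega^8\neq1$, because $n\neq1,-2$. The matrix $G$ has rank two, because $n^2\neq1$. Its kernel is spanned by $(\mu^{-1},1,\mu)$, where $\mu=\omega^3/\zeta$. Hence
\begin{equation}\label{eq:two}
u_j\alpha_{j+1}+\omega w_j\beta_j=\mu^{-1}v\alpha_{j+2}\,,\qquad
u_{j+1}\alpha_{j+3}+\omega^{-1}w_{j+1}\beta_j=\mu v\alpha_{j+2}\,.
\end{equation}
In particular the $\alpha_j$ determine the $\beta_j$.

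\subsubsection{The case $w_1\neq0$}
The system~\eqref{eq:two} is invariant under $j\mapsto j+2$. Its solution space thus splits into two parts, on which $\alpha_{j+2}=\epsilon\alpha_j$ with $\epsilon=\pm1$. Put $A_j=u_jw_{j+1}\neq0$ and $C_j=v\,(w_{j+1}/(\omega\mu)-\omega\mu w_j)$. Eliminating the $\beta_j$ gives
\[
(\omega^{-1}A_0-\epsilon\omega A_1)\,\alpha_1=\epsilon C_0\alpha_0\,,\qquad
(\omega^{-1}A_1-\epsilon\omega A_0)\,\alpha_0=C_1\alpha_1\,.
\]
A non-zero solution requires
\[
\epsilon(\omega^2+\omega^{-2})A_0A_1=A_0^2+A_1^2+C_0C_1\,.
\]
Since $\omega^4\neq-1$, this holds for at most one sign $\epsilon$. Since $\omega^4\neq1$, the two coefficients in brackets cannot both vanish. So the solution space has dimension at most one.

\subsubsection{The honeycomb case}
It is enough to show that a relation with $\alpha_2=0$ is zero. For such a relation, \eqref{eq:two} gives
\[
\alpha_3=0\,,\quad\alpha_1=\mu\alpha_0\,,\quad\beta_1=-\omega\alpha_0/x\,,\quad\beta_2=\alpha_0/(\omega\mu)\,,\quad\beta_3=\omega\mu^2\alpha_0\,.
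\]
The exterior configuration in which only side $0$ is occupied gives
\[
0=\rho\alpha_0+\omega^{-1}u_0\beta_1+v\beta_2+\omega u_1\beta_3=\frac{x^2}{\omega\mu}\,(1+\omega^4)\,\alpha_0\,,
\]
where we used $(\omega\mu)^3=\omega^4$. So $\alpha_0=0$, and the relation is zero. This completes the proof of Theorem~\ref{thm:dilute}.

\section{Loop observables in domains with a boundary}
\label{sec:domains}
So far a relation was required to hold for every exterior connectivity. An actual domain only sees an average over these connectivities, so it could in principle admit further relations. We now show that it does not.

In the dense model, a \emph{domain} is a Dobrushin domain. This is a simply connected union of plaquettes whose boundary legs are joined in neighbouring pairs, except for the two ends of $\gamma$. In the honeycomb model, a domain is a simply connected union of triangles whose boundary legs are empty, except for the start of $\gamma$.

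\subsection{Boundary notches}

\begin{lemma}\label{lem:domains}
Consider one of the following models:
\begin{itemize}
\item[(i)] the dense model with $\tau>0$ and positive weights, constant in each vertical column of plaquettes, such that $\tau a+(\tau^2-1)b\neq0$ in every column;
\item[(ii)] the honeycomb model with $n\neq1$ and $x(1-x^2)(1-nx^2)\neq0$.
\end{itemize}
If the expectation of $O\in M(B)$ vanishes in every domain containing some fixed neighbourhood of $B$, then $O=0$.
\end{lemma}

\begin{proof}
Take a wide vertical strip of $L$ strands around $B$, with $L$ odd. Its double-row transfer matrix is $\bT=\bT_{\rm o}\bT_{\rm e}$, where
\[
\bT_{\rm o}=\Rc_1\Rc_3\cdots\Rc_{L-2}\,d_L\,,\qquad \bT_{\rm e}=d_1\Rc_2\Rc_4\cdots\Rc_{L-1}\,.
\]
In case (i), $d=1$ is a boundary arc. In case (ii), $d$ is a boundary triangle, with weight $1$ if empty and $x$ if occupied.

Let $\bT'$ be the same double row with a notch on the left. In case (i) we remove the plaquette $\Rc_1$ and pair the boundary legs, which replaces $\Rc_1$ by $g_1$. In case (ii) we remove the triangle $d_1$, which replaces it by the projector $\pi_1$ onto an empty strand.

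Any word in $\bT$ and $\bT'$, followed by a last row $\bT_{\rm e}$, defines a domain once it is closed at both ends. In case (i) we close it with the arcs $(1,2),(3,4),\dots$, leaving $\gamma$ on strand $L$. In case (ii) we leave all legs empty except one at the bottom.

Let $\cA$ be the unital algebra spanned by these words. We claim that $\cA$ contains every diagram on two neighbouring strands. It is finite-dimensional and $\bT$ is invertible, so $\bT^{-1}\in\cA$. Hence $\cA$ contains $g_1\propto\bT'\bT^{-1}$ in case (i), and $\pi_1=\bT^{-1}\bT'$ in case (ii).

Suppose that $\cA$ contains $d_1,\Rc_1,\dots,\Rc_{k-1}$. These factors can be removed from $\bT$, those of $\bT_{\rm o}$ from the left and those of $\bT_{\rm e}$ from the right. This leaves an element $\bT_k\in\cA$. Let $h\in\cA$ commute with $d_L$ and with all $\Rc_j$ for $j>k$. Conjugating $h$ by $\bT_k$ or by its inverse, we find that $\cA$ contains
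\[
h'=\Rc_kh\Rc_k^{-1}\quad(k\text{ odd})\,,\qquad h'=\Rc_k^{-1}h\Rc_k\quad(k\text{ even})\,.
\]

In case (i), take $h=g_{k-1}$ and write $g=g_k$. Then $h'=(1+\beta g)h(1+\beta'g)$, where $\{\beta,\beta'\}=\{b/a,\,-b/(a+\tau b)\}$. The TL relations give
\[
hh'=(\tau+\beta)(h+\beta'hg)\,,\qquad h'h=(\tau+\beta')(h+\beta gh)\,.
\]
By hypothesis $\tau+\beta$ and $\tau+\beta'$ are non-zero. So $hg,gh\in\cA$, and therefore $g_k=\tau^{-1}(gh)(hg)\in\cA$.

In case (ii), take $h=\pi_k$. By the up--down symmetry of the weights we may assume that $k$ is odd. On strands $k$ and $k+1$, write $\ket{00}$ for the empty state, $\ket{01}$ and $\ket{10}$ for the states with one occupied strand, and $\ket{\cup}$, $\bra{\cap}$ for an arc joining the two. Then $h=\ket{00}\bra{00}+\ket{01}\bra{01}$ and
\[
h'=\frac{(\ket{00}+x^2\ket{\cup})(\bra{00}-\bra{\cap})}{1-nx^2}+\frac{(\ket{01}+x\ket{10})(\bra{01}-x\bra{10})}{1-x^2}\,.
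\]
The two denominators differ. So $h$ and $hh'h$ together give $\ket{00}\bra{00}$ and $\ket{01}\bra{01}$ separately. Multiplying $h'$ by these gives $\ket{\cup}\bra{00}$, $\ket{00}\bra{\cap}$, $\ket{10}\bra{01}$ and $\ket{01}\bra{10}$. Their products and the identity then give all nine diagrams on the two strands. In particular $\Rc_k,\pi_{k+1}\in\cA$. The claim follows by induction in both cases.

Now place $O$ in a slab of double rows without notches, tall enough to contain the given neighbourhood, and put arbitrary words above and below it. The unnormalized expectation is linear in each of the two words. It therefore vanishes when they are replaced by arbitrary elements of $\cA$. The plaquettes of the slab outside $B$, and the last row, are invertible elements of $\cA$ above or below $B$, so they can be cancelled. By the claim, we can then create any link pattern below $B$ and any link pattern above it.

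Every exterior configuration of $B$ has this form when $L$ is large. Indeed, we can deform it so that it crosses the horizontal band containing $B$ along vertical segments. We then pad it to width $L$ with closed loops in case (i), or with empty strands in case (ii). In case (i) the number of segments to the left of $B$ must have the correct parity. If it does not, we exchange the two ends of $\gamma$, which changes $\theta$ by a constant independent of the interior configuration. Thus $O$ vanishes on every exterior configuration.
\end{proof}

\subsection{The random-cluster and honeycomb models}
Write $F_\Omega$ for the parafermionic observable in the domain $\Omega$. Call a finitely supported function $c$ a \emph{universal relation} if $\sum_ec_eF_\Omega(e)=0$ for all domains containing some fixed neighbourhood of its support.

For the honeycomb model we recall the known half of the CR equations~\cite{DCS12,Smi10b,BBDDG14}. Let
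\begin{equation}\label{eq:critical}
n=-2\cos4\lambda\,,\qquad x=\frac1{2\cos\lambda}\,,\qquad\sigma=\frac{3\lambda}{\pi}-1\,,\qquad0<\lambda<\frac\pi2\,.
\end{equation}
Then $\sum_z(z-z_0)F_\Omega(z)=0$ at every vertex $z_0$ of the domain, where $z$ runs over the three adjacent mid-edges. The self-avoiding walk is the case $\lambda=\pi/8$.

\begin{theorem}\label{thm:domains}
\begin{itemize}
\item[(a)] Consider the square-lattice random-cluster model with cluster weight $Q\ge1$, any edge weight $0<p<1$ and any spin. Every universal relation is a sum of the plaquette relations of Theorem~\ref{thm:dense}, with $\tau=\sqrt Q$.
\item[(b)] Consider the honeycomb model~\eqref{eq:critical} with $n\neq\pm1,2$. Every universal relation is a linear combination of the vertex relations above.
\item[(c)] Consider the model in {\rm(a)} at its self-dual point, excluding the case $Q=2$, $\sigma\in\frac12+\Z$, or the model in {\rm(b)} with any spin. Let $O$ be a local observable and let $f$ be two-dimensional, for instance a Laplacian. If $fO$ has zero expectation in all domains containing a fixed region, then $O=0$.
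\end{itemize}
\end{theorem}

\begin{proof}
The random-cluster model is the dense model with $\tau=\sqrt Q$ and weights which alternate from column to column. They are homogeneous at the self-dual point. The condition in Lemma~\ref{lem:domains}(i) holds because $\tau\ge1$. So (a) follows from that lemma and Theorem~\ref{thm:dense}.

For (b), the parameters~\eqref{eq:critical} have $x=1$ or $nx^2=1$ only when $n=1$ or $n=2$. Given a universal relation, subtract vertex relations to remove the mid-edges which lie on diagonals of plaquettes. By Lemma~\ref{lem:domains} and Theorem~\ref{thm:local}, what remains is a sum of plaquette relations. The sum of the two vertex relations in a plaquette does not involve its diagonal, so by Lemma~\ref{lem:domains} it is a plaquette relation. By Theorem~\ref{thm:dilute} it is the only one.

For (c), Lemma~\ref{lem:domains} gives $fO=0$, and Theorem~\ref{thm:harmonic} applies.
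\end{proof}

\emph{Remark:} By linear duality, (a) says that the restrictions of $F_\Omega$ to a fixed block, as $\Omega$ varies, span the entire solution space of the plaquette equations of that block.

\section{Conclusions}
\label{sec:conclusion}
The conservation laws which~\cite{IWWZ} identified with discrete holomorphicity account for all exact linear relations of the currents in the bulk. This holds for quantized affine algebras of any type when $q$ is not a root of unity, and for the TL loop models at all but a few loop weights. In these loop models the dual equation is absent on every stencil, and no local change in the definition of the observable produces a harmonic function. The exception of the Ising fermion is genuine~\cite{Smi10a,RC06}.

Some cases are not covered. We have excluded $\tau=0$, the dilute weights $n=\pm1,-2$, and the critical honeycomb model at $n=2$. For $\tau<1$, Lemma~\ref{lem:domains} misses one ratio of the weights. Theorem~\ref{thm:harmonic} concerns observables attached to the open path, and we have not proved its analogue in higher rank. We have also not classified the relations which involve a boundary.

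Finally, our results concern exact identities only. They neither prove nor disprove that the dual equation holds asymptotically, as is conjectured for the self-avoiding walk~\cite{DCS12}. They do show that such a statement cannot be obtained from a further linear lattice identity valid in all domains.

\end{document}
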